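\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\sem}[1]{\llbracket #1\rrbracket}
\newcommand{\sample}{\mathtt{sample}\;}
\newcommand{\case}[2]{\mathtt{case}\;#1\;\mathtt{of}\;#2}
\newcommand{\ite}[3]{\mathtt{if}\;#1\;\mathtt{then}\;#2\;\mathtt{else}\;#3}
\newcommand{\Skip}{\mathtt{skip}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Bool}{\mathbb{B}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Ring}{\mathcal{O}}

\title{Equivalence of Recursive Higher-Order Probabilistic Programs:\\ Decidability and a Complete Axiomatisation}
\author{Claude}
\date{Autonomous unpublished manuscript}

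\begin{document}
\maketitle

\begin{abstract}
We study probabilistic PCF over finite ground types, a call-by-name language with sampling, conditioning, higher-order functions and recursion. When recursion is taken at ground types, we prove that contextual equivalence is decidable at every type, and we axiomatise it by finitely many axiom schemes and rules. This fragment contains while loops, rejection sampling, recursive Markov chains, and recursion through unknown higher-order functions. Without probabilities, equivalence is undecidable even in the absence of recursion, by a theorem of Loader. Our result is sharp in two ways: one fixed point at a first-order function type makes equivalence undecidable, and the comparison of programs by inequality is undecidable already without recursion.
\end{abstract}

\section{Introduction}\label{sec:intro}

A discrete probabilistic program samples from finite distributions and rejects the runs that contradict an observation. Two programs are \emph{contextually equivalent} if replacing one by the other never changes the output distribution of a surrounding program. This is the relation that justifies an optimisation or the replacement of a library routine, so we would like both to decide it and to know its laws.

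Piedeleu, Torres-Ruiz, Silva and Zanasi~\cite{PTSZ} axiomatised equality of posterior distributions for a first-order language without recursion, modelled on Dice~\cite{Dice}. Bonchi and Cioffo~\cite{BC} did the same for its unnormalised semantics. In that language a program denotes a finite matrix, so decidability is immediate. Many probabilistic programs, however, are recursive and take other programs as inputs.

\begin{example}\label{ex:vn}
Von Neumann's procedure takes a sampler $c$ and runs it in pairs until the two results differ. Writing $\mu z.M$ for recursion,
\[
\mathit{vn}\;c=\mu z.\;\ite{c}{(\ite{c}{z}{\mathtt{true}})}{(\ite{c}{\mathtt{false}}{z})}.
\]
If $c$ returns its two values with probabilities $a,b<1$, then each output has probability $ab/(1-a^2-b^2)$. If $a$ or $b$ is $1$, the program diverges. Hence $\mathit{vn}\;c$ and $\mathit{vn}\,(\mathtt{not}\;c)$ are equivalent.
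\end{example}

\begin{example}\label{ex:through}
Recursion may also pass through an unknown function $g:\Bool\to\Bool$. The programs
\[
\lambda g.\,\mu z.\;g\,(\mathit{vn}\;z)\qquad\text{and}\qquad
\lambda g.\,\mu z.\;g\,(\mathit{vn}\,(\mathtt{not}\,(g\,(\mathit{vn}\;z))))
\]
are equivalent, by Example~\ref{ex:vn} and because a continuous map and its square have the same least fixed point. The function $g$ may run its argument any number of times, so it ranges over an infinite-dimensional space.
\end{example}

Two classical results suggest that such equivalences should be undecidable. Loader~\cite{Loader} proved undecidability for deterministic PCF over the Booleans, with a divergent constant and no recursion. Kobayashi, Dal Lago and Grellois~\cite{KDG} proved that almost sure termination is undecidable for probabilistic recursion schemes of order two.

The published decision procedures that we know of concern inputs of low order. They cover recursive Markov chains~\cite{EY}, Dice with iteration~\cite{TPSZ}, and second-order probabilistic Idealized Algol~\cite{MO}, where contexts have access to state. For general higher-order programs, equivalence has been characterised by probabilistic coherence spaces~\cite{EPT}, by applicative bisimilarity~\cite{CD} and, in the untyped calculus, by probabilistic B\"ohm trees~\cite{Leventis}. These characterisations compare infinite objects and do not by themselves give an algorithm. We prove the following.

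\begin{theorem}\label{thm:intro}
For programs of probabilistic PCF over finite ground types that use recursion only at ground types, contextual equivalence at every type is completely axiomatised by the theory of Section~\ref{sec:theory}. It is decidable when the probabilities in the programs are rational.
\end{theorem}

The contexts are unrestricted and may use recursion at any type. The theorem also holds for \emph{flat schemes}, which allow recursion at higher types provided that recursive calls take only variables as arguments.

\paragraph{Methodology}
We regard the result of each call to an unknown function as an indeterminate. A program then becomes a finite system of polynomial equations. The indeterminates are not independent, since calls with equivalent arguments must agree. Moreover, as Example~\ref{ex:through} shows, the arguments may depend on the results of the very same calls.

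The main step is to show that there is no other dependence. We substitute polynomial test programs for the unknown functions, and a rank computation shows that the results of inequivalent calls fill an open set. Every equivalence is therefore witnessed by a finite bisimulation, whose conditions are equivalences of first-order recursive programs. We axiomatise these using Perron--Frobenius theory and Krull's intersection theorem.

Test programs with variable probabilities, analysed through power series, come from Ehrhard, Pagani and Tasson~\cite{EPT}. The polynomial systems are those of Etessami and Yannakakis~\cite{EY}. Our bisimulations are a probabilistic relative of normal form bisimulation~\cite{Lassen}.

\paragraph{Outline and main contributions}
Section~\ref{sec:syntax} defines the language and translates programs into flat schemes. Section~\ref{sec:first} gives the theory and proves it complete for first-order recursion. Section~\ref{sec:higher} extends completeness to all types, derives the decision procedure, and proves the two limitations stated in the abstract. Section~\ref{sec:conclusion} discusses what remains open.

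\section{Syntax and Semantics}\label{sec:syntax}

\subsection{Syntax}

\subsubsection{Term language.}
The \emph{ground} types are the sets $[k]=\{1,\dots,k\}$ for $k\ge1$. We write $\one=[1]$ and $\Bool=[2]$. Types and terms are given by
\begin{align*}
\sigma,\tau&::=[k]\mid\sigma\to\tau,\\
M,N&::=x\mid\lambda x.M\mid M\,N\mid\mu x.M\mid\sample d\mid\case{M}{(N_1,\dots,N_k)}.
\end{align*}
Here $d$ is a subdistribution on some $[k]$, and $\sample d$ has type $[k]$. In a case expression, $M$ has type $[k]$ and the branches have a common ground type. The other typing rules are the usual ones. We also use $\mu$ on finite tuples, for simultaneous recursion. This reduces to the unary form by Beki\'c's lemma~\cite{Bekic}. A term has \emph{ground recursion} if every $\mu$-bound variable has ground type. Its other types are arbitrary.

Sampling from a point mass gives the constants $\underline i$, including $\Skip:\one$. We put $\Omega=\sample 0$ at ground types and $\Omega=\lambda x.\Omega$ at function types. For $M:\one$, we write $M;N$ for $\case{M}{(N)}$. A term $\case{\sample d}{(N_1,\dots,N_k)}$ is a \emph{mixture} of the $N_i$, and $M\oplus N$ is the mixture with weights $\frac12,\frac12$.

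\subsubsection{Flat schemes.}
An \emph{atom} is a procedure symbol applied to zero or more variables. The variables need not be distinct, and the application may be partial.

\begin{definition}[Flat scheme]\label{def:flat}
A \emph{flat scheme} is a finite set of typed procedure symbols, each with an equation $F\,x_1\cdots x_n=B$. The body $B$ has ground type, its variables are among the $x_i$, and it has one of the forms
\[
\sample d,\qquad\case{A_0}{(A_1,\dots,A_k)},\qquad x_i\,A_1\cdots A_m\quad(m\ge0),
\]
where the $A_j$ are atoms. Each symbol stands for its component of the simultaneous least fixed point.
\end{definition}

\subsubsection{Comparing with Dice.}
Arguments are passed by name, so each occurrence of a ground variable draws a new sample. The binding construct of Dice, which samples once, is
\[
\mathtt{let}\;x=M\;\mathtt{in}\;N\;:=\;\case{M}{(N[\underline1/x],\dots,N[\underline k/x])}.
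\]
Conditioning is $\mathtt{observe}\;M:=\ite{M}{\Skip}{\Omega}$. A call-by-value function from $[k]$ to $[l]$ is a $k$-tuple of terms of type $[l]$. Ground recursion therefore expresses arbitrary mutual recursion between Dice functions, and in particular while loops.

\subsection{Semantics}

We use the standard domain model~\cite{JP}. The type $[k]$ denotes the set of subdistributions on $[k]$, ordered pointwise, and $\sigma\to\tau$ denotes the Scott-continuous maps. Recursion is the least fixed point, $\sem{\sample d}=d$, and
\[
\sem{\case{M}{(N_1,\dots,N_k)}}=\sum_j\sem{M}(j)\cdot\sem{N_j}.
\]
A closed ground term denotes its output subdistribution. The missing mass accounts for divergence and failed observations.

\begin{definition}[Contextual equivalence]
We write $M\simeq N$ if $\sem{C[M]}=\sem{C[N]}$ for every context $C$ that makes both terms closed and of ground type.
\end{definition}

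Open terms are equivalent exactly when their $\lambda$-closures are, so we may concentrate on closed terms.

\begin{remark}[On normalisation]
Observing normalised posteriors gives the same relation. Indeed, if $C[M]$ returns $i$ with probability $a$, then $(\mathtt{observe}\,(C[M]=i);\mathtt{true})\oplus\mathtt{false}$ has posterior probability $a/(1+a)$ of being true, which determines $a$.
\end{remark}

The next lemma is $\lambda$-lifting~\cite{Johnsson}. Its proof uses only $\beta\eta$, the laws A1 below, monotonicity, unfolding, and \emph{Park's rule}: if $M[N/x]\le N$ then $\mu x.M\le N$.

\begin{lemma}[Flattening]\label{lem:flat}
From a closed term $M$ with ground recursion one can compute a flat scheme with a symbol equal to $M$.
\end{lemma}

\begin{proof}
Treat $\mu$, $\mathtt{sample}$ and $\mathtt{case}$ as constants of the simply typed $\lambda$-calculus, and put $M$ in $\beta$-normal $\eta$-long form. Each ground subterm is then a sample, a case expression, a term $\mu z.N$, a $\mu$-bound variable, or an application $x\,(\lambda\vec u_1.N_1)\cdots(\lambda\vec u_m.N_m)$ of a $\lambda$-bound variable.

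For each occurrence $L$ of a ground subterm, introduce a symbol $F_L$ whose parameters $\vec x$ are the $\lambda$-bound variables in scope. Its body copies the top construct of $L$. An immediate ground subterm $N$ is replaced by $F_N\,\vec x$, and an argument $\lambda\vec u.N$ by the partial application $F_N\,\vec x$. Both $\mu z.N$ and the occurrences of $z$ receive the body $F_N\,\vec y$, where $\vec y$ are the parameters of $F_N$. A body consisting of an atom $A$ is written as $\case{A}{(C_1,\dots,C_k)}$, with new symbols $C_i=\underline i$.

If we replace the free $\mu$-bound variables of each $L$ by the fixed points that bind them, we obtain a solution of the scheme. Hence the symbol for the body of $M$ is at most $M$.

Conversely, let $L^\dagger$ be $L$ with each such variable $z$ replaced by its body $F_N\,\vec y$. Induction on $L$ gives $L^\dagger\le F_L\,\vec x$. In the case $L=\mu z.N$, the induction hypothesis is the premise of Park's rule. At the root we get the reverse inequality.
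\end{proof}

\section{An Axiomatisation of First-Order Recursion}\label{sec:first}

\subsection{Theory}\label{sec:theory}

We work in Scott's logic LCF~\cite{Scott}. Judgements are inequations $M\le N$ under finitely many hypotheses, and $M=N$ abbreviates two inequations. The logic has the rules for a preorder, substitution, monotonicity of every term former, $\beta\eta$, the law $\Omega\le M$, and unfolding of $\mu$. It also has \emph{Scott induction}: if a finite conjunction of inequations $\mathcal P(x)$ holds at $\Omega$, and $\mathcal P(x)$ entails $\mathcal P(M)$ for a fresh $x$, then $\mathcal P(\mu x.M)$ holds. Here $x$ may be a tuple. Park's rule, Beki\'c's lemma and the diagonal law $\mu x.M[x/y]=\mu x.\mu y.M$ are standard consequences. To this logic we add Figure~\ref{fig:axioms}.

\begin{figure}[ht]
\begin{align*}
\text{A1}\quad&\case{\underline i}{\vec N}=N_i\qquad\qquad\case{M}{(\underline1,\dots,\underline k)}=M\\
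&\case{(\case{M}{\vec N})}{\vec L}=\case{M}{(\case{N_i}{\vec L})_i}\\
\text{A2}\quad&\case{M}{(\case{N}{(L_{ij})_j})_i}=\case{N}{(\case{M}{(L_{ij})_i})_j}\\
\text{A3}\quad&\case{\sample d}{(\sample d_i)_i}=\sample\textstyle\sum_i d(i)\,d_i\\
\text{A4}\quad&M\le\Skip\qquad(M:\one)\\[1ex]
\text{R1}\quad&K\oplus M\le K\oplus N\;\Longrightarrow\;M\le N\\
\text{R2}\quad&M\le N,\;M'\le N'\;\Longrightarrow\;(M;N')\oplus(N;M')\le(M;M')\oplus(N;N')\\
\text{R3}\quad&M[(x\oplus\Omega)/x]=N[(x\oplus\Omega)/x]\;\Longrightarrow\;M=N
\end{align*}
\caption{Probabilistic axioms and rules. In R2 all terms have type $\one$. Rule R3 applies only without hypotheses, to terms in which all variables are ground and no $\lambda$ occurs.}\label{fig:axioms}
\end{figure}

The axioms and rules have the following readings.
\begin{itemize}
\item A1 gives the laws of branching. A2 says that independent computations commute, and A3 composes distributions. A4 says that probabilities are at most $1$.
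\item R1 is cancellation, which also appears in~\cite{BC}. R2 says that $(n-m)(n'-m')\ge0$ when both factors are nonnegative.
\item R3 says that it suffices to compare programs on inputs that fail half of the time. It expresses analytic continuation.
\end{itemize}

\subsection{Soundness}

A \emph{first-order system} is a finite simultaneous recursion over ground variables, whose equations have the forms
\[
z=\sample d,\qquad z=\case{z_0}{(z_1,\dots,z_k)},\qquad z=x,
\]
where $x$ is a free variable. Flattening turns any term allowed in R3 into a component of such a system.

Introduce a real coordinate for each variable and each of its outcomes. The system then reads $z=P(z,w)$, where $w$ lists the coordinates of the free variables. The map $P$ is polynomial, of degree at most two, with nonnegative coefficients. We write $Z(w)$ for the least solution.

\begin{lemma}\label{lem:series}
Each coordinate of $Z$ is the sum of a power series in $w$ with finite nonnegative coefficients, which converges on an open cube around $0$. Among vectors of such series, ordered coefficientwise, $Z$ is the least $y$ with $P(y,w)\le y$.
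\end{lemma}

\begin{proof}
The iterates of $P$ from $0$ are polynomials in $w$ that increase coefficientwise. They are bounded by $1$ whenever $w$ consists of subdistributions, in particular at some point with all coordinates positive. The claims follow by monotone convergence.
\end{proof}

\begin{theorem}[Soundness]\label{thm:sound}
If $M\le N$ is derivable, then $\sem M\le\sem N$.
\end{theorem}

\begin{proof}
LCF is sound in the domain model, and A1--A4, R1 and R2 hold in each environment by direct calculation. The substitution in R3 multiplies each coefficient of the series of Lemma~\ref{lem:series} by a power of $\frac12$ that depends only on the monomial. If two series become equal, they were equal before.
\end{proof}

\subsection{Completeness}

The proof has three steps. We first show that the theory can calculate in an ordered ring. We then show that it evaluates every closed system. Finally, we derive identities between open systems for inputs of small mass, and apply R3.

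\subsubsection{The ring of weights.}
The \emph{$i$-th weight} of a ground term $M$ is the term $M_{\langle i\rangle}=\case{M}{(\Omega,\dots,\Skip,\dots,\Omega)}$, with $\Skip$ in position $i$.

\begin{lemma}\label{lem:ring}
Fix a set of hypotheses. The terms of type $\one$, modulo derivable equality, embed in a partially ordered commutative $\R$-algebra $\Ring$ that they span, and the embedding preserves and reflects order. It sends $\Omega$ to $0$, $\Skip$ to $1$, mixtures to linear combinations, and sequencing to the product. Moreover,
\[
(\case{M}{\vec N})_{\langle i\rangle}=\sum_j M_{\langle j\rangle}\,(N_j)_{\langle i\rangle},
\]
and ground terms satisfy $M\le N$ if and only if $M_{\langle i\rangle}\le N_{\langle i\rangle}$ for all $i$.
\end{lemma}

\begin{proof}
By A1 and A3, mixtures obey the laws of convex combinations. Rule R1 extends to any mixture in which $M$ and $N$ have positive weight: mix in more of $K$ until this weight is $2^{-j}$, and cancel $j$ times. Thus the terms form a cancellative convex set, which embeds in a real vector space~\cite{Stone}. We take $\Omega$ as the origin and let $\Ring$ be the span.

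Let the positive cone consist of the elements $c(N-M)$ with $c\ge0$ and $M\le N$. It is closed under sums by monotonicity. Suppose that $N-M=c(N'-M')$ with $M'\le N'$. After division by $1+c$, the inequation $M+cM'\le M+cN'=N+cM'$ is derivable, and cancellation gives $M\le N$. So the embedding reflects order, and the cone defines a partial order.

By A3, the term $\Omega:\Bool$ equals both $\Omega;\underline1$ and $\Omega;\underline2$. Branching on it gives $\Omega;M=\Omega;\Omega=\Omega$. By A1 and A2, sequencing is associative, commutative and unital, and distributes over mixtures. It therefore extends to a bilinear product. By R2, products of positive elements are positive.

Finally, A1 and A2 show that the uniform mixture of the terms $M_{\langle j\rangle};N_j$ equals the mixture of $\case{M}{\vec N}$, with weight $1/k$, and $\Omega$. This gives the displayed formula. Taking $N_j=\underline j$ and cancelling $\Omega$ gives the last claim.
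\end{proof}

Fix a first-order system, and let $\xi$ be the vector in $\Ring$ of the weights of its components. By unfolding, $\xi=P(\xi,w)$.

\begin{lemma}\label{lem:park}
If a vector $y$ over $\Ring$ satisfies $y\ge0$ and $P(y,w)\le y$, then $\xi\le y$.
\end{lemma}

\begin{proof}
Apply Scott induction to the assertion that the weights of the recursion variables are at most $y$. After moving negative terms across and rescaling, this is a conjunction of inequations between terms. It holds at $\Omega$. It is preserved because $P$ is monotone on nonnegative vectors, in the ring that Lemma~\ref{lem:ring} provides under the induction hypothesis.
\end{proof}

\subsubsection{Closed systems.}
Let $\alpha=Z(0)$, a real vector. Let $\xi^0$ be $\xi$ with every free variable replaced by $\Omega$.

\begin{lemma}\label{lem:closed}
$\xi^0=\alpha$ in $\Ring$.
\end{lemma}

\begin{proof}
Write $P(z)$ for $P(z,0)$. Lemma~\ref{lem:park} gives $0\le\xi^0\le\alpha$, which settles the coordinates where $\alpha$ vanishes. Delete these and all monomials that contain them. We treat the strongly connected components of the remaining dependency graph from the bottom up, substituting constants for the coordinates already treated.

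On one component put $\delta=\alpha-\xi^0\ge0$. Then
\begin{equation}\label{eq:delta}
\delta=D\delta-Q(\delta),
\end{equation}
where $D$ is the Jacobian of $P$ at $\alpha$ and $Q$ is its quadratic part, both restricted to the component. If the component has no cycle, then $\delta=0$. Otherwise $D$ is irreducible. Let $\lambda$ be its spectral radius, with positive left and right eigenvectors $\ell$ and $v$.

We have $P(\alpha-tv)=\alpha-t\lambda v+t^2Q(v)$ on the component. If $\lambda>1$, or if $\lambda=1$ and $Q=0$, then $\alpha-tv$ is a pre-fixed point for small $t>0$. This contradicts the minimality of $\alpha$. So $\lambda\le1$, and multiplying~\eqref{eq:delta} by $\ell$ gives
\[
(1-\lambda)\,\ell\delta+\ell Q(\delta)=0.
\]
All summands are nonnegative, so they all vanish. If $\lambda<1$, we conclude that $\delta=0$.

Suppose that $\lambda=1$. Then $Q\ne0$, so $\delta_a\delta_b=0$ for some $a,b$. Since $0\le\delta\le\alpha$, we have $\delta_i\delta_j\le\frac12(\alpha_i\delta_j+\alpha_j\delta_i)$. Hence $Q(\delta)\le\frac12D\delta$ and $\delta\ge\frac12D\delta$. By irreducibility, every $\delta_i$ is bounded by a constant multiple of $\delta_a$, and also of $\delta_b$. All products $\delta_i\delta_j$ therefore vanish, and $\delta=D\delta$.

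It follows that $y=\alpha-2\delta$ solves the equations of the component. It is nonnegative, because $y_i=(\xi^0_i)^2/\alpha_i$. Extended by $\alpha$ on the other coordinates, it is a pre-fixed point. Lemma~\ref{lem:park} gives $\alpha-\delta\le\alpha-2\delta$, so $\delta=0$.
\end{proof}

\subsubsection{Open systems.}

\begin{theorem}[First-order completeness]\label{thm:first}
Two components of a first-order system with the same denotation are provably equal.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:ring}, it suffices to show that $Z_a=Z_b$ implies $\xi_a=\xi_b$, for coordinates $a$ and $b$.

\emph{Removing the constant and linear parts.}
Write $Z=\alpha+Z'$, and call a coordinate $i$ \emph{moving} if $Z'_i\ne0$. Substitute $z=\alpha+z'$ in the system, with $z'_i=0$ on the other coordinates. Since all coefficients are nonnegative, the equations for those other coordinates become $0=0$. The moving ones become
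\[
z'=Dz'+R(z',w),
\]
where $D$ is a nonnegative real matrix and $R$ has nonnegative coefficients. Every monomial of $R$ contains some $w$ or is quadratic in $z'$.

The spectral radius of $D$ is less than $1$. To see this, suppose that an irreducible diagonal block has radius at least $1$. Evaluate its equations at $Z'$ and multiply them by a positive left eigenvector. As coefficients are finite and nonnegative, all contributions from $R$ and from outside the block must vanish. Setting $Z'$ to zero on the block then gives a smaller pre-fixed point, contrary to Lemma~\ref{lem:series}.

The system is therefore equivalent to $z'=S(z',w)$, where $S=(1-D)^{-1}R$ has nonnegative coefficients.

\emph{An algebraic certificate.}
The ring $\R[z',w]/(z'-S)$, localised at the origin, has completion $\R[[w]]$, and $z'$ maps to $Z'$. By Krull's intersection theorem, a Noetherian local ring embeds in its completion. Since $Z'_a=Z'_b$, there is a polynomial $e$ without constant term such that
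\begin{equation}\label{eq:krull}
(1-e(z',w))\,(z'_a-z'_b)\in(z'-S).
\end{equation}

\emph{Small inputs.}
Let $\eta$ be a sufficiently small power of $\frac12$. By repeated use of R3, we may replace the weights $w$ of the free variables by $\eta^2w$. From now on, $\xi$ refers to this scaled system.

The coefficients of $\eta^{-1}S(\eta u,\eta^2w)$ are $O(\eta)$, so each of these polynomials is a mixture of products. Simultaneous recursion gives a tuple of terms $u$ of type $\one$ with $\eta u=S(\eta u,\eta^2w)$. Put $u_i=0$ on the coordinates that are not moving. Then $y=\alpha+\eta u$ solves the scaled system, and Lemma~\ref{lem:park} gives $\delta:=y-\xi\ge0$.

By monotonicity and Lemma~\ref{lem:closed}, $\xi\ge\alpha$. So $\delta$ vanishes outside the moving coordinates. By A4, $y_i\le\alpha_i+\eta$. Since $y_iy_j-\xi_i\xi_j\le y_i\delta_j+y_j\delta_i$, we get $\delta\le D_\eta\delta$ on the moving coordinates, for a nonnegative real matrix $D_\eta$ that tends to $D$ as $\eta\to0$. For small $\eta$ the inverse of $1-D_\eta$ is nonnegative, so $\delta\le0$. Thus $\xi=\alpha+\eta u$. As $\alpha_a=\alpha_b$, relation~\eqref{eq:krull} yields
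\[
(1-e(\eta u,\eta^2w))\,(\xi_a-\xi_b)=0.
\]

It remains to invert the first factor. Write $e(\eta u,\eta^2w)=e_+-e_-$, where $e_\pm$ are polynomials in $u,w$ with nonnegative coefficients of size $O(\eta)$. Recursion gives terms $s,t$ with
\[
s=\tfrac12+e_+s+e_-t,\qquad t=e_-s+e_+t.
\]
Then $2(s-t)(1-e_++e_-)=1$, and so $\xi_a=\xi_b$.
\end{proof}

\section{Adding Higher-Order Inputs}\label{sec:higher}

By Lemma~\ref{lem:flat}, whose proof is a derivation in our theory, it suffices to compare two symbols of a flat scheme. Fix such a scheme, in which every symbol has at most $r$ parameters, with $r\ge1$.

\subsection{Bisimulations}

The \emph{argument types} of $\tau_1\to\dots\to\tau_m\to[k]$ are the $\tau_j$. Close the set of types of parameters under taking argument types. For each type in this finite set, fix $3r$ variables, called \emph{names}.

An \emph{instance} is an atom whose variables are names. A ground instance has a body, obtained by substituting its names into the equation of its symbol. The bodies of the form $g\,A_1\cdots A_m$, with $g$ a name, are the \emph{calls}. There are finitely many instances and calls.

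We associate a first-order system with the scheme. It has a recursion variable $z_I$ for each ground instance $I$, and a free variable $x_c$ for each call $c$. According to the body of $I$, its equation is
\[
z_I=\sample d,\qquad z_I=\case{z_{A_0}}{(z_{A_1},\dots,z_{A_k})},\qquad\text{or}\qquad z_I=x_c.
\]
We write $T_I$ for the term denoting the component $z_I$ of the least solution, and $Z_I(w)$ for its denotation.

Let $\approx$ be an equivalence relation on instances that relates only instances of the same type. Two calls are \emph{related} if they have the same head and their arguments are pairwise related. An assignment $w$ \emph{respects} $\approx$ if $w_c=w_{c'}$ for related calls $c,c'$.

\begin{definition}[Bisimulation]\label{def:bisim}
The relation $\approx$ is a \emph{bisimulation} if $A\approx A'$ implies
\[
Z_{A\vec h}(w)=Z_{A'\vec h}(w)
\]
for every tuple of names $\vec h$ that makes $A\vec h$ ground, and every assignment $w$ of subdistributions to the calls that respects $\approx$.
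\end{definition}

\subsection{Soundness}

Let $X$ be a tuple with one entry for each procedure symbol. For an instance or call $A$, we write $A^X$ for the result of replacing symbols by the corresponding entries. Let $\Phi(X,X')$ be the tuple of right-hand sides of the scheme, abstracted over their parameters, where symbols in the arguments of a variable are read from $X$ and symbols in a case expression are read from $X'$. Put
\[
\Gamma(X)=\mu X'.\,\Phi(X,X').
\]
By the diagonal law, the solution of the scheme is $\mu X.\Gamma(X)$.

\begin{lemma}\label{lem:freeze}
For every ground instance $I$, the equation $I^{\Gamma(X)}=T_I[c^X/x_c]_c$ is derivable.
\end{lemma}

\begin{proof}
Use Scott induction simultaneously on $X'$ and on the variables $z_I$, with $x_c$ replaced by $c^X$. The assertion is that $I^{X'}=z_I$ for all ground instances $I$. It holds at $\Omega$. It is preserved because the equation for $z_I$ copies the body of $I$.
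\end{proof}

In particular, let $\rho$ be an environment for the names, and put $w^\rho_c=\sem c\rho$. Taking $X$ to be the solution of the scheme, we obtain
\begin{equation}\label{eq:freeze}
\sem I\rho=Z_I(w^\rho).
\end{equation}

\begin{proposition}\label{prop:bisim-sound}
Instances related by a bisimulation are provably equal.
\end{proposition}

\begin{proof}
Let $\vec g$ list all the names. Let $\mathcal P(X)$ be the conjunction of the equations $\lambda\vec g.A^X=\lambda\vec g.A'^X$, for $A\approx A'$. It holds at $\Omega$. By Scott induction, it suffices to derive $\mathcal P(\Gamma(X))$ from $\mathcal P(X)$.

Let $A\approx A'$. These instances contain at most $2r$ names and need at most $r$ further arguments. We can therefore choose distinct names $\vec h$, occurring in neither, such that $A\vec h$ is ground.

Identify the variables $x_c$ of related calls. By Definition~\ref{def:bisim}, the terms $T_{A\vec h}$ and $T_{A'\vec h}$ now have the same denotation. By Theorem~\ref{thm:first}, they are provably equal. Under $\mathcal P(X)$, related calls satisfy $c^X=c'^X$, so we can substitute these common values for the identified variables. Lemma~\ref{lem:freeze} gives
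\[
A^{\Gamma(X)}\,\vec h=A'^{\Gamma(X)}\,\vec h.
\]
No name is free in the hypothesis. Abstracting over $\vec h$, applying $\eta$, and then abstracting over $\vec g$ gives the required equation.
\end{proof}

\subsection{Completeness}

We now construct a bisimulation from contextual equivalence. In~\eqref{eq:freeze}, a context does not choose $w^\rho$ directly, since the value of a call depends on its arguments and hence on $w^\rho$ itself. We show that contexts nevertheless reach enough assignments.

\subsubsection{Polynomial environments.}
Let $g:\tau_1\to\dots\to\tau_m\to[k]$ be a name. A \emph{test} for $g$ is a triple $(j,\vec h,o)$, where $j\le m$, the tuple $\vec h$ consists of names of the argument types of $\tau_j$, and $o$ is an element of the ground result type of $\tau_j$. It asks whether the $j$-th argument of $g$, applied to $\vec h$, returns $o$.

Let $n$ be the number of calls. Introduce a parameter $\theta_{g,i,q}$ for each name $g$, each outcome $i$ of $g$, and each monomial $q$ of degree at most $n$ in the tests for $g$. Put
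\[
\Lambda^\theta_{g,i}=\sum_q\theta_{g,i,q}\,q.
\]
Call $\theta$ \emph{admissible} if its entries are nonnegative rationals with sum at most $1$.

For admissible $\theta$, we define a closed recursion-free term $G_g$ for each name $g$, by induction on its type. On arguments $u_1,\dots,u_m$, it does the following.
\begin{enumerate}
\item It chooses a pair $(i,q)$ with probability $\theta_{g,i,q}$.
\item For each factor $(j,\vec h,o)$ of $q$, counted with multiplicity, it runs $u_j\,G_{h_1}\cdots G_{h_l}$ and observes that the result is $o$.
\item It returns $i$.
\end{enumerate}
The names $\vec h$ have smaller types than $g$, so the induction is well founded. Let $\rho_\theta(g)=\sem{G_g}$. The probability that $G_g$ returns $i$ is $\Lambda^\theta_{g,i}$, evaluated at the success probabilities of the tests.

For a call $c=g\,A_1\cdots A_m$, define its \emph{feature vector} and the map $H$ by
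\[
\varphi_c(w)=\bigl(Z_{A_j\vec h}(w)(o)\bigr)_{(j,\vec h,o)},\qquad H(\theta,w)_{c,i}=\Lambda^\theta_{g,i}(\varphi_c(w)).
\]
By~\eqref{eq:freeze}, the vector $w^{\rho_\theta}$ solves
\begin{equation}\label{eq:fix}
w=H(\theta,w).
\end{equation}

By Lemma~\ref{lem:series}, $H$ is real analytic near $(0,0)$, where we now allow coordinates of either sign. It is linear in $\theta$, so $H(0,w)=0$. The implicit function theorem gives an open ball $U$ around $0$ and an analytic map $\omega$ on $U$, such that $\omega(\theta)$ is the only solution of~\eqref{eq:fix} near $0$. We shrink $U$ so that $\omega(U)$ lies in the cube of Lemma~\ref{lem:series}. The entries of $w^{\rho_\theta}$ are bounded by the sum of the entries of $\theta$. Hence
\begin{equation}\label{eq:agree}
w^{\rho_\theta}=\omega(\theta)\qquad\text{for all sufficiently small admissible }\theta.
\end{equation}

\subsubsection{Independence of calls.}
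For instances of the same type, define
\[
A\sim A'\iff Z_{A\vec h}(\omega(\theta))=Z_{A'\vec h}(\omega(\theta))\ \text{ for all $\vec h$ and all }\theta\in U.
\]
Let $W$ be the linear space of real vectors $(w_{c,i})$ that respect $\sim$.

\begin{lemma}[Independence]\label{lem:open}
The set $\omega(U)$ is contained in $W$ and has nonempty interior in $W$.
\end{lemma}

\begin{proof}
Related calls have the same head and the same feature vector at every $\omega(\theta)$. By~\eqref{eq:fix}, they receive the same value. So $\omega(U)\subseteq W$.

Each pair of unrelated instances of the same type is separated by a nonzero analytic function on $U$. There are finitely many pairs, so we can choose $\theta_0\in U$ at which none of these functions vanishes. Put $w_0=\omega(\theta_0)$. Two calls with the same head are now related if and only if they have the same feature vector at $w_0$.

For each head there are at most $n$ distinct feature vectors, and polynomials of degree at most $n$ can take arbitrary values on them. Different heads and outcomes have disjoint sets of parameters. Therefore the linear map $L:\theta\mapsto H(\theta,w_0)$ has image exactly $W$.

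Differentiating~\eqref{eq:fix} at $\theta_0$, and using that $H$ is linear in $\theta$, gives
\[
\bigl(1-\partial_wH(\theta_0,w_0)\bigr)\circ\omega'(\theta_0)=L.
\]
Thus $\omega'(\theta_0)$ has rank at least $\dim W$. So $\omega:U\to W$ is a submersion at $\theta_0$, and its image contains a neighbourhood of $w_0$ in $W$.
\end{proof}

\begin{proposition}\label{prop:bisim-complete}
The relation $\sim$ is a bisimulation. It relates any two symbols $F,F'$ of the same type that have equal output distributions on all closed recursion-free arguments with rational probabilities.
\end{proposition}

\begin{proof}
Let $A\sim A'$. The function $Z_{A\vec h}-Z_{A'\vec h}$ vanishes on $\omega(U)$. By Lemma~\ref{lem:open}, it vanishes on a nonempty open subset of the intersection of $W$ with the cube of convergence. The two power series thus coincide once the variables of related calls are identified. By Lemma~\ref{lem:series}, they agree on every assignment of subdistributions that respects $\sim$.

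For the second claim, the hypothesis gives $\sem{F\vec h}\rho_\theta=\sem{F'\vec h}\rho_\theta$ for all admissible $\theta$. By~\eqref{eq:freeze} and~\eqref{eq:agree}, the analytic functions $Z_{F\vec h}\circ\omega$ and $Z_{F'\vec h}\circ\omega$ agree at all small admissible $\theta$. These points are dense in a nonempty open subset of $U$, so the functions agree on $U$.
\end{proof}

\begin{theorem}[Completeness]\label{thm:main}
Let $M,N$ be closed terms of the same type, each of which has ground recursion or is a symbol of a flat scheme. The following are equivalent.
\begin{enumerate}
\item $M\simeq N$.
\item $M$ and $N$ have equal output distributions on all closed recursion-free arguments with rational probabilities.
\item In the union of their flat schemes, some bisimulation relates their symbols.
\item $M=N$ is derivable.
\item $\sem M=\sem N$.
\end{enumerate}
\end{theorem}

\begin{proof}
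Application to arguments is a context, so (1) implies (2). Lemma~\ref{lem:flat} and Proposition~\ref{prop:bisim-complete} show that (2) implies (3). Lemma~\ref{lem:flat} and Proposition~\ref{prop:bisim-sound} show that (3) implies (4). By Theorem~\ref{thm:sound}, (4) implies (5). Finally, (5) implies (1) because the semantics is compositional.
\end{proof}

\subsection{Decidability}

We use the fact that the first-order theory of the real field, with a fixed number of quantifier alternations, is decidable in polynomial space~\cite{Renegar}. The sizes $k$ of ground types are written in unary.

\begin{theorem}[Decidability]\label{thm:decide}
For rational probabilities, contextual equivalence is decidable for terms with ground recursion, and for flat schemes. For flat schemes it is in \textup{EXPSPACE}, and in \textup{PSPACE} if the number of parameters of each symbol is bounded.
\end{theorem}

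\begin{proof}
By Lemma~\ref{lem:flat} and Theorem~\ref{thm:main}, it suffices to compute the greatest bisimulation of a flat scheme. Given $\approx$, let $\mathcal R(\approx)$ consist of the pairs of instances of the same type that satisfy the condition of Definition~\ref{def:bisim}. This is an equivalence relation. The operator $\mathcal R$ is monotone, because a larger relation is respected by fewer assignments. Iterating it from the relation ``having the same type'' reaches the greatest bisimulation, in no more steps than there are instances.

The condition $Z_I=Z_J$ says the following: for every assignment $w$ of subdistributions that respects $\approx$, and every nonnegative solution $z$ of $z=P(z,w)$ with $z_I\ne z_J$, there is a nonnegative solution $z'$ with $z\not\le z'$. This is a $\forall\exists$ sentence over the reals. Its length is polynomial in the size of the scheme and the number of instances. Each symbol has at most $(r+1)(3r)^r$ instances, which gives both bounds.
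\end{proof}

Theorems~\ref{thm:main} and~\ref{thm:decide} together prove Theorem~\ref{thm:intro}.

\begin{remark}[On Loader's theorem]
There is no conflict with~\cite{Loader}, because coins make contexts more discriminating. For example, $\lambda x.x$ and $\lambda x.(x;x)$ are equivalent in deterministic PCF, but the argument $\Skip\oplus\Omega$ separates them. Lemma~\ref{lem:open} uses both the continuous parameters and polynomial interpolation, neither of which is available to deterministic contexts.
\end{remark}

\subsection{Limits of decidability}

The restriction on recursion cannot be relaxed by one order. The following is a variant of the theorem of~\cite{KDG}, and it reuses their idea of testing an inequality by almost sure termination.

\begin{proposition}\label{prop:order}
It is undecidable whether a closed term of type $\one$ with rational probabilities is equivalent to $\Skip$, even if its only fixed points are one at type $\one$ and one at a type $[k]\to\one$.
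\end{proposition}

\begin{proof}
It is undecidable whether a rational probabilistic automaton accepts some word with probability greater than $\frac12$~\cite{GO}. Let the automaton have states $[k]$ and $m$ letters. For a term $x:[k]$, let $a_j(x)$ be the case expression that makes one transition from $x$ on the $j$-th letter.

Put $T(x)=\mu z.\,\case{x}{\vec N}$, where $N_i$ is $z;z$ for accepting states $i$ and $\Skip$ otherwise. Suppose that $x$ denotes a distribution giving mass $p$ to the accepting states. Then $T(x)$ denotes the least solution of $t=1-p+pt^2$, which is $1$ exactly when $p\le\frac12$.

Let $d$ be uniform on $[m+1]$, and put
\[
F=\mu f.\,\lambda x.\,\case{\sample d}{(f(a_1(x)),\dots,f(a_m(x)),T(x))}.
\]
Applied to the initial distribution, $F$ almost surely chooses a finite word and runs $T$ on the resulting distribution. Every word has positive probability. So this program denotes $1$ exactly when no word is accepted with probability greater than $\frac12$.
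\end{proof}

Nor can equality be replaced by inequality. Murawski and Ouaknine~\cite{MO} found the same contrast for Algol. Our language has no state, and we use instead that an unknown function can encode an integer as the number of times it runs its argument.

\begin{proposition}\label{prop:refine}
Given closed recursion-free terms $M,N:(\one\to\one)\to\dots\to(\one\to\one)\to\one$ with rational probabilities, it is undecidable whether $\sem{M\vec G}\le\sem{N\vec G}$ for all closed arguments $\vec G$.
\end{proposition}

\begin{proof}
Solvability in $\mathbb N$ of finite systems of constraints $n_k=1$, $n_i+n_j=n_k$ and $n_in_j=n_k$ is undecidable~\cite{Mat}. Given such a system, introduce a function $g_i:\one\to\one$ for each unknown. Put $a_i=g_i(\frac12)$ and $\varepsilon=\prod_ia_i$. Associate with the three kinds of constraints the errors
\[
a_k-\tfrac12,\qquad a_k-a_ia_j,\qquad a_k-g_i(a_j).
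\]
Let $\Delta$ be the sum of the squared errors and of the quantities $g_i(\frac14)-a_i^2$, and let $\eta=1/100$. Separating positive and negative coefficients and rescaling, we obtain recursion-free terms $M,N$ such that $\sem{M\vec g}>\sem{N\vec g}$ exactly when $\Delta<\eta^2\varepsilon^4$.

If the system has a solution, the definable functions $g_i(t)=t^{n_i}$ give $\Delta=0<\eta^2\varepsilon^4$.

Conversely, suppose that some closed arguments give $\Delta<\eta^2\varepsilon^4$. By continuity, so do their sufficiently deep finite unfoldings. We may therefore assume that $g_i(t)=\sum_nc_{i,n}t^n$ is a polynomial with nonnegative coefficients of sum at most $1$.

Let $X_i$ take the value $2^{-n}$ with probability $c_{i,n}$, and $0$ with the remaining probability. Its mean is $a_i$, and its variance is $g_i(\frac14)-a_i^2$. In particular every summand of $\Delta$ is nonnegative, and $\varepsilon>0$. Some value $x_i$ of $X_i$ satisfies $|x_i-a_i|<\eta\varepsilon^2$. Since $a_i\ge\varepsilon$, it has the form $2^{-n_i}$, with $n_i\le1/x_i\le2/\varepsilon$.

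Every other value of $X_i$ is at distance at least $\varepsilon/3$ from $a_i$. By Chebyshev's inequality,
\[
|g_i(t)-t^{n_i}|\le9\eta^2\varepsilon^2\qquad(0\le t\le1).
\]
Also $|a_j^{n_i}-x_j^{n_i}|\le n_i\eta\varepsilon^2\le2\eta\varepsilon$, and every error has absolute value less than $\eta\varepsilon^2$. For the three kinds of constraints, it follows that $x_k$ is within $5\eta\varepsilon$ of $\frac12$, $x_ix_j$ and $x_j^{n_i}$, respectively. A power of two different from $x_k$ is at distance at least $x_k/2\ge\varepsilon/3$ from it. Hence equality holds in each case, and the $n_i$ solve the system.
\end{proof}

\section{Conclusion and Future Work}\label{sec:conclusion}

We have axiomatised and decided contextual equivalence at all types for probabilistic PCF with finite ground types and ground recursion. Together with Proposition~\ref{prop:order}, this determines the orders of recursion for which the problem is decidable. It also shows that the domain model is equationally fully abstract on this fragment.

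Three questions remain open. First, our theory is not purely equational, unlike that of~\cite{PTSZ}. We do not know which of its conditional rules are necessary, and in particular whether R3 can be dropped.

Second, higher-order arguments are passed by name. Under call-by-value, an unknown function may return a randomly chosen function that is then shared between calls. This introduces sums over unboundedly many hidden values, which our finite systems do not cover.

Third, our programs have no observable effect other than their result. With sequential output, even first-order recursion expresses language equivalence of probabilistic pushdown automata. That problem is interreducible with multiplicity equivalence of context-free grammars~\cite{FJKW}, and our methods do not settle it, because they rely on the commutation of weights.

\end{document}
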